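\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{propo}{Proposition}
\newtheorem{lema}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectral multipliers of Schr\"odinger operators]
{H\"ormander's condition characterizes the spectral multipliers of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $p\ne2$. We prove that a bounded continuous function $m$ defines an operator $m(-\Delta+V)$ of restricted weak type $(p,p)$ for every potential $V\ge0$ on $\R^n$ if and only if it satisfies H\"ormander's condition in the H\"older--Zygmund class of order $n|1/p-1/2|$. The condition is already necessary for one fixed smooth reverse H\"older potential, for a generic continuous potential and, at bounded energies, for almost every realization of the Anderson model. For these operators the critical index of Bochner--Riesz summability is $n|1/p-1/2|$ in every dimension.
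\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question: which functions of the Schr\"odinger operator $\LL_V=-\Delta+V$, $V\ge0$, act on $L^p(\R^n)$? Multiplier theorems give sufficient smoothness conditions. We prove a converse, valid for each individual multiplier, and so obtain a characterization.

We first fix the setting. Let $n\ge1$ and $0\le V\in L^1_{\rm loc}(\R^n)$. The operator $\LL_V$ is defined by its quadratic form. It is nonnegative, selfadjoint and injective, so that $m(\LL_V)$ is a bounded operator in $L^2(\R^n)$ for every bounded Borel function $m$ on $(0,\infty)$. A single operator determines $m$ only up to null sets of its spectral measure, and we restrict our attention to continuous $m$. The potential belongs to the class $B_\infty$ when
$$
\operatorname*{ess\,sup}_BV\le\frac{C}{|B|}\int_BV(x)\,dx
$$
for every ball $B$. In that case it belongs to all the reverse H\"older classes $B_q$.

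Betancor, Crescimbeni, Fari\~na and Rodr\'iguez-Mesa \cite{BCFR} proved, for $n\geq3$ and $V\in B_{n/2}$, that multipliers of Laplace transform type are bounded on $L^p$, $1<p<\infty$, and of weak type $(1,1)$. Finitely many derivatives are in fact enough, for any $V\geq0$. Hebisch \cite{He} required a H\"ormander condition with more than $(n+1)/2$ derivatives in $L^2$, and Duong, Ouhabaz and Sikora \cite{DOS} more than $n/2$ derivatives in $L^\infty$. Under the latter condition Ouhabaz \cite{Ou} has recently shown that the family $\{m(\LL_V)\}_V$ is $R$-bounded. For a given $p$, by a result of Chen, Ouhabaz, Sikora and Yan \cite[Theorem A]{COSY}, it is sufficient to have more than
$$
s_p=n\Big|\frac1p-\frac12\Big|
$$
derivatives in $L^\infty$. The usual sharpness results (see \cite{MMN} and \cite{SW}) show that below some order of smoothness there \emph{exists} an unbounded multiplier. They do not say that a bounded multiplier must have that smoothness. For the Laplacian this is indeed false: $(1-\lambda)_+^\delta$ is a multiplier of every $L^p$ as soon as $\delta>(n-1)/2$.

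For $s>0$ let $\Lambda^s=B^s_{\infty,\infty}(\R)$ be the H\"older--Zygmund space. We write $m\in\HH^s$ when
$$
\|m\|_{\HH^s}=\sup_{t>0}\|\chi\, m(t\,\cdot)\|_{\Lambda^s}<\infty ,
$$
where $0\ne\chi\in C_c^\infty(0,\infty)$. Different choices of $\chi$ give equivalent norms. If $T$ is bounded in $L^2(\R^n)$ and $1<p<\infty$, we denote by $N_p(T)$ the least constant such that
$$
\Big|\int_YT\mathbf 1_X\,dx\Big|\le N_p(T)\,|X|^{1/p}|Y|^{1/p'}
$$
for all sets $X,Y$ of finite measure. It is comparable to the norm of $T$ from $L^{p,1}$ to $L^{p,\infty}$, and $T$ is of restricted weak type $(p,p)$ when it is finite.

We call a potential $0\le V\in L^2_{\rm loc}(\R^n)$ \emph{universal} when, for every $k\in\Z$, each measurable function $W$ with $2^k\le W\le2^{k+1}$ is a limit in $L^2_{\rm loc}$ of translates of $V$. There are smooth positive universal potentials in $B_\infty$, and a generic nonnegative continuous function is universal (Proposition \ref{existence}).

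\begin{teo}\label{main}
Let $V_0$ be a universal potential, $1<p<\infty$, $p\ne2$, and let $m$ be bounded and continuous on $(0,\infty)$. The following assertions are equivalent.

(i) $m\in\HH^{s_p}$.

(ii) $m(\LL_V)$ is of restricted weak type $(p,p)$ for every $0\le V\in L^1_{\rm loc}(\R^n)$.

(iii) $m(\LL_{V_0})$ is of restricted weak type $(p,p)$.

\noindent Moreover, $\|m\|_{\HH^{s_p}}$, $\sup_VN_p(m(\LL_V))$ and $N_p(m(\LL_{V_0}))$ are comparable, with constants depending only on $n$, $p$ and $\chi$.
\end{teo}

By the Marcinkiewicz interpolation theorem, this determines for every $m$ the interval of exponents of strong boundedness, apart from its endpoints.

\begin{coro}\label{range}
Let $V_0$ be universal, $1\le p<2$, and let $m$ be bounded and continuous on $(0,\infty)$. Then $m(\LL_{V_0})$ is bounded on $L^q(\R^n)$ for all $p<q<p'$ if and only if $m\in\HH^s$ for all $0<s<s_p$.
\end{coro}

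For instance, $(1+\lambda)^{-\sigma/2}e^{i\sqrt\lambda}$ belongs to $\HH^s$ only when $\sigma\ge s$. Hence the wave equation for a smooth $B_\infty$ potential can lose $n|1/p-1/2|$ derivatives in $L^p$, in place of the Euclidean $(n-1)|1/p-1/2|$ of \cite{Pe}.

The same phenomenon occurs for a standard operator with a potential of arbitrarily small oscillation. The continuum Anderson model is $\LL_\omega=-\Delta+V_\omega$, where
$$
V_\omega=\sum_{i\in\Z^n}\omega_i\mathbf 1_{i+[0,1)^n}
$$
and the $\omega_i$ are independent and identically distributed. We assume that their law has as support an interval $[a,b]$ with $0\le a<b<\infty$. Note that $V_\omega\in B_\infty$ if $a>0$.

\begin{teo}\label{Anderson}
For almost every $\omega$ the following holds. Let $1<p<\infty$, $p\ne2$, and let $m$ be a bounded continuous function on $(a,\infty)$ that vanishes near infinity. Then $m(\LL_\omega)$ is of restricted weak type $(p,p)$ if and only if $m(a+\cdot)\in\HH^{s_p}$. In particular, for every $E>a$, the operator $(1-\LL_\omega/E)_+^\delta$ is bounded on $L^p(\R^n)$ if $\delta>s_p$ and unbounded if $0<\delta<s_p$.
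\end{teo}

For the Laplacian the conjectured Bochner--Riesz index is $\max\{s_p-1/2,0\}$; see \cite{CS} for $n=2$ and the recent preprint \cite{OA} for $n=3$. Its $L^p$ multipliers were characterized in \cite{HNS}, in terms of their kernels, for $n\ge4$ and $1<p<2(n-1)/(n+1)$. Theorems \ref{main} and \ref{Anderson} involve no restriction on $n$ or $p$.

At the critical order $\delta=s_p$, $p<2$, the Bochner--Riesz means of every $\LL_V$ are of weak type $(p,p)$ (\cite[Theorem C]{COSY} with $q=\infty$). Our last result settles the strong type for universal potentials.

\begin{teo}\label{BR}
Let $V_0$ be universal, $1<p<\infty$, $p\ne2$, and $E,\delta>0$. Then $(1-\LL_{V_0}/E)_+^\delta$ is bounded on $L^p(\R^n)$ if and only if $\delta>s_p$.
\end{teo}

Thus restricted weak type cannot be replaced by strong type in Theorem \ref{main}. We do not determine which functions in $\HH^{s_p}$ are of strong type at the critical exponent itself.

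The implication (i)$\Rightarrow$(ii) in Theorem \ref{main} is an endpoint form of the results quoted above. Its proof follows the estimate of Sikora and Wright \cite{SW} for imaginary powers, which rests on the method of \cite{DM}, and uses Bourgain's summation argument \cite{Bo}. The main point of the paper is the converse. Near any energy we construct a resonance that keeps a wave near the origin for a time of order $R$, while it leaks into a cube of side $R$. The underlying mechanism, an oscillating potential that forces one solution to decay, goes back to von Neumann and Wigner \cite{vNW} (see also \cite{Sim}). The passage to limits of translates is in the spirit of \cite{KST} and \cite{KM}.

Section 2 contains the proof of Theorem \ref{main}, and Section 3 those of Theorems \ref{Anderson} and \ref{BR}. Universal potentials are constructed in the Appendix.

The letters $C$ and $c$ stand for positive constants whose values may vary from line to line. For a function $\psi$ on $\R$ used as a convolution kernel we put $\psi_R(u)=R\psi(Ru)$.

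\section{Proof of Theorem \ref{main}}

We use two standard properties of $\LL_V$. First,
\begin{equation}\label{gauss}
0\le e^{-t\LL_V}(x,y)\le(4\pi t)^{-n/2}e^{-|x-y|^2/4t}.
\end{equation}
Second, waves propagate with speed at most one (see \cite{Si}). Hence, if $G$ is even and $\widehat G\in L^1$ is supported in $[-\tau,\tau]$, then $G(\sqrt{\LL_V})f$ is supported within distance $\tau$ of $\supp f$. For bounded potentials, by uniqueness for the wave equation, this function depends only on the values of $V$ on that set.

Since $\LL_V$ is real and selfadjoint, $\int g\,m(\LL_V)f=\int f\,m(\LL_V)g$. Therefore $N_p(m(\LL_V))=N_{p'}(m(\LL_V))$, and the same is true for the operator norms. In the rest of the paper we may and do assume that $1<p<2$. We write $s=s_p$, so that $0<s<n/2$.

We also recall (see \cite{Tr}) that $F\in\Lambda^s$ if and only if
\begin{equation}\label{besov}
F=\sum_{j\ge0}F_j,\qquad \|F_j^{(k)}\|_\infty\le A\,2^{j(k-s)},\quad 0\le k\le n,
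\end{equation}
and that the best constant $A$ is comparable to $\|F\|_{\Lambda^s}$. We fix an even Schwartz function $\theta$ such that $\widehat\theta$ is supported in $[-1,1]$ and equals $1$ near $0$. Then $\|F-F*\theta_T\|_\infty\le CT^{-s}\|F\|_{\Lambda^s}$ for $T\ge1$.

\subsection{The condition is sufficient}
In this subsection $\LL=\LL_V$, and the constants do not depend on $V$.

\begin{lema}\label{CZ}
Let $N\ge1$, and let $F\in C^n(0,\infty)$ satisfy $|\lambda^kF^{(k)}(\lambda)|\le N^k$ for $0\le k\le n$. Then
$$
\|F(\LL)\|_{L^1\to L^{1,\infty}}\le CN^{n/2},\qquad \|F(\LL)\|_{L^q\to L^q}\le C_qN^{s_q},\quad 1<q<\infty .
$$
\end{lema}

\begin{proof}
The second estimate follows from the first one and the $L^2$ bound, by interpolation and duality.

Suppose that $G\in C^n(\R)$ is even, is supported in $\rho/2\le|\lambda|\le2\rho$, and satisfies $\rho^n|G^{(n)}|\le B$. We claim that, if $f\in L^2$ is supported in $B(y,r)$,
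\begin{equation}\label{off}
\int_{|x-y|>2r}|G(\sqrt\LL)f|\,dx\le CB(1+\rho r)^{-n/2}\|f\|_1 .
\end{equation}
By \eqref{gauss}, $\|(1+\LL/\rho^2)^{-n/2}\|_{L^1\to L^2}\le C\rho^{n/2}$. Taylor's formula and the decay of $\theta$ give
$$
|G(\lambda)-G*\theta_\tau(\lambda)|\le CB(\rho\tau)^{-n}(1+|\lambda|/\rho)^{-n},\qquad \rho\tau\ge1 .
$$
By finite propagation speed we obtain, for $\tau\ge r'=\max\{r,1/\rho\}$,
$$
\|G(\sqrt\LL)f\|_{L^2(|x-y|>2\tau)}\le CB\rho^{n/2}(\rho\tau)^{-n}\|f\|_1 .
$$
Also $\|G(\sqrt\LL)f\|_2\le CB\rho^{n/2}\|f\|_1$. The Cauchy--Schwarz inequality on dyadic annuli, and on $B(y,2r')$ when $r'>r$, proves \eqref{off}.

Let now $f\in L^1\cap L^2$ and $\beta>0$. Take the Calder\'on--Zygmund cubes $Q$ of $f$ at height $\alpha=\beta N^{-n/2}$, and write $f=g+\sum_Qf_Q$, where $f_Q=f\mathbf 1_Q$. Then $|g|\le\alpha$, $\|f_Q\|_1\le2^n\alpha|Q|$ and $\sum|Q|\le\|f\|_1/\alpha$. Let $y_Q$ and $r_Q$ be the center and the diameter of $Q$, and put
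$$
P_Q=I-(I-e^{-t_Q\LL})^n,\qquad t_Q=(r_Q/N)^2 .
$$
If $r_{Q'}\le r_Q$, then \eqref{gauss} bounds the kernel of $P_QP_{Q'}$ by
$CN^nr_Q^{-n}(1+|x-y|/r_Q)^{-n-1}$. This majorant varies by a bounded factor when $y$ runs over $Q'$, and the cubes are disjoint. Therefore
$$
\sum_{Q':\,r_{Q'}\le r_Q}|\langle P_Qf_Q,P_{Q'}f_{Q'}\rangle|\le CN^n\alpha\|f_Q\|_1 .
$$
It follows that $h=g+\sum_QP_Qf_Q$ converges in $L^2$ and that $\|h\|_2^2\le CN^n\alpha\|f\|_1$.

Next we split $F(\lambda^2)(1-e^{-t_Q\lambda^2})^n$ by a smooth dyadic partition of unity. The piece corresponding to $\rho=2^i/r_Q$, $i\in\Z$, satisfies the hypotheses of \eqref{off} with $B=CN^n\min\{1,2^i/N\}^{2n}$. Summing in $i$ we get
$$
\int_{|x-y_Q|>2r_Q}|F(\LL)(I-P_Q)f_Q|\,dx\le CN^{n/2}\|f_Q\|_1 .
$$
Since $f=h+\sum_Q(I-P_Q)f_Q$ in $L^2$, we conclude that
$$
|\{|F(\LL)f|>\beta\}|\le C\Big(\frac{N^n\alpha}{\beta^2}+\frac1\alpha+\frac{N^{n/2}}\beta\Big)\|f\|_1\le\frac{CN^{n/2}}{\beta}\|f\|_1 .
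$$
\end{proof}

We prove (i)$\Rightarrow$(ii). Let $\|m\|_{\HH^s}\le1$. By \eqref{besov} and a dyadic partition of unity, $m=\sum_{j\ge0}m_j$ with $|\lambda^km_j^{(k)}(\lambda)|\le C2^{j(k-s)}$, $0\le k\le n$. Fix $1<q<p$. Lemma \ref{CZ} shows that $m_j(\LL)$ has norm at most $C2^{j(s_q-s)}$ in $L^q$. Its norm in $L^2$ is at most $C2^{-js}$. With $z_j=2^{jn}|X|/|Y|$, these two bounds read
$$
\Big|\int_Ym_j(\LL)\mathbf 1_X\,dx\Big|\le C|X|^{1/p}|Y|^{1/p'}\min\big\{z_j^{1/q-1/p},\,z_j^{1/2-1/p}\big\}.
$$
The sum in $j$ of the minima is bounded independently of $X$ and $Y$. Thus $N_p(m(\LL))\le C$.

The implication (ii)$\Rightarrow$(iii) is trivial.

\subsection{Two lemmas on the half-line}
Consider the equation
\begin{equation}\label{ode}
-\varphi''+v\varphi=\lambda\varphi ,
\end{equation}
with $v$ real and bounded, and write $\Phi=(\varphi,\varphi')$. For a real energy $\lambda=E$ we denote by $M(x,y)$ the transfer matrix, which sends $\Phi(y)$ to $\Phi(x)$ for every solution.

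\begin{lema}\label{steer}
Let $d>0$ and let $J\subset(0,\infty)$ be compact. There exist $C,\kappa>0$ with the following property. For every $E\in J$ and $\xi\in\R^2\setminus\{0\}$ there is $v:[0,\infty)\to[0,d]$, constant on each interval $[j,j+1)$ with $j$ an integer, such that the solution at energy $E$ with $\Phi(0)=\xi$ satisfies, for $0\le y\le x$,
\begin{gather}
|\Phi(x)|\le Ce^{-\kappa(x-y)}|\Phi(y)|,\label{decay}\\
\|M(x,y)\|\le C\,|\Phi(y)|/|\Phi(x)| .\label{transfer}
\end{gather}
\end{lema}

\begin{proof}
By a word we mean a finite sequence in $[0,d]$, regarded as a potential on consecutive unit intervals.

Fix $E\in J$, and choose $0\le t_0<\min\{d,E\}$ such that $k=\sqrt{E-t_0}$ is an irrational multiple of $\pi$. For $v=t_0$ the solution with data $\xi$ is $\varphi(x)=\rho\cos(kx+\vartheta)$, and $k^2\varphi^2+(\varphi')^2$ is constant. Moreover,
$$
\varphi(j+1)^2-\varphi(j)^2=-\rho^2\sin k\,\sin((2j+1)k+2\vartheta)
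$$
is negative for some integer $j\ge0$. Raise $v$ to $t_0+t$ on $[j,j+1)$. There the new solution satisfies $(k^2\varphi^2+(\varphi')^2)'=t(\varphi^2)'$. For small $t>0$ we have thus found a word that strictly decreases the norm $(k^2\xi_1^2+\xi_2^2)^{1/2}$ of $\xi$.

By compactness of the unit circle, the factor of decrease can be taken independent of $\xi$. By concatenation we obtain, for each $\xi$, a word that multiplies its Euclidean norm by at most $1/4$. For nearby pairs $(E,\xi)$ the same word gives a factor at most $1/2$. Since $J\times S^1$ is compact, there is a finite set of words such that every pair $(E,\xi)$ has its norm at least halved by one of them. Choosing such words successively we get \eqref{decay}.

To prove \eqref{transfer}, put $Z=(-\varphi',\varphi)/|\Phi|^2$. The Cauchy data of any real solution can be written as $Y=\alpha\Phi+wZ$, where the Wronskian $w$ is constant. Since $|Z|+|Z'|\le C/|\Phi|$, the equation gives $|\alpha'|\le C|w||\Phi|^{-2}$. By \eqref{decay},
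$$
|\alpha(x)|\le|\alpha(y)|+C|w||\Phi(x)|^{-2}.
$$
As $|\alpha(y)|\le|Y(y)|/|\Phi(y)|$, $|w|\le|Y(y)||\Phi(y)|$ and $|\Phi(x)|\le C|\Phi(y)|$, the estimate follows.
\end{proof}

\begin{lema}\label{pert}
Let $\Phi\neq0$ correspond to a real solution of \eqref{ode} at energy $E$ on $[0,x_0]$. Suppose that \eqref{transfer} holds there with constant $C_0$ and that $\int_0^{x_0}|\Phi|^2\le C_0$. Let $\Phi(\cdot,\lambda)$ correspond to a solution at energy $\lambda\in\mathbb C$ such that $|\Phi(0)|\,|\Phi(0,\lambda)-\Phi(0)|\le C_0|\lambda-E|$. Then
$$
|\Phi(x,\lambda)-\Phi(x)|\le2C_0^2\,e^{C_0|\lambda-E|x}\,\frac{|\lambda-E|}{|\Phi(x)|},\qquad0\le x\le x_0 .
$$
\end{lema}

\begin{proof}
Put $D(x)=|\Phi(x)|\,|\Phi(x,\lambda)-\Phi(x)|$. Variation of constants gives
$$
D(x)\le C_0D(0)+C_0|\lambda-E|\int_0^x\big(|\Phi(y)|^2+D(y)\big)\,dy ,
$$
and Gronwall's inequality applies.
\end{proof}

\subsection{The condition is necessary}
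Let $\St[a,b]$ be the set of potentials with values in $[a,b]$ that are constant on each cube $i+[0,1)^n$, $i\in\Z^n$. The next result is the core of Theorems \ref{main} and \ref{Anderson}.

\begin{propo}\label{converse}
Let $0\le a<b$, and let $m$ be bounded and continuous on $(0,\infty)$. Suppose that $N_p(m(\LL_W))\le A$ for every $W\in\St[a,b]$. Then, for every $\chi\in C_c^\infty(a,\infty)$,
$$
\|\chi m\|_{\Lambda^s}\le CA ,
$$
where $C$ depends only on $n,p,a,b$ and $\chi$.
\end{propo}

\begin{proof}
Let $I\subset(a,\infty)$ be a compact interval containing $\supp\chi$. Suppose that $\Psi\in C_c^\infty(-1/2,1/2)$ has vanishing moments of orders $0,\dots,n-1$. We are going to show that
\begin{equation}\label{key}
|m*\Psi_R(\lambda_0)|\le C_\Psi AR^{-s},\qquad\lambda_0\in I,\quad R\ge R_0,
\end{equation}
where $R_0$ is large and depends only on $I$, $a$ and $n$.

\emph{Step 1. The potential.} Put $E=(\lambda_0-a)/n$, and apply Lemma \ref{steer} with $d=(b-a)/n$ and $\xi=(1,0)$. Let $\ell$ be the least positive integer such that $|\Phi(\ell)|\le R^{-1/2}$. Then $\ell\le C\log R$, and $|\Phi|\ge cR^{-1/2}$ on $[0,\ell]$. We replace $v$ by $0$ on $[\ell,\infty)$, extend it evenly, and define
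$$
W(x)=a+v(x_1)+\dots+v(x_n).
$$
Up to a null set, $W\in\St[a,b]$.

Let $\varphi(x,\lambda)$ be the even solution of \eqref{ode} with $\varphi(0,\lambda)=1$. It is entire in $\lambda$. By Lemma \ref{pert},
$$
|\Phi(x,\lambda)-\Phi(x,E)|\le CR^{-1/2},\qquad0\le x\le\ell,\quad|\lambda-E|\le2/R .
$$
In particular $|\Phi(\ell,\lambda)|\le CR^{-1/2}$ for these $\lambda$. Since $v$ vanishes for $|x|>\ell$, we can write, for all $x\in\R$,
\begin{multline}\label{factor}
\varphi(x,E-u/R)-\varphi(x,E)\mathbf 1_{[-\ell,\ell]}(x)\\
=R^{-1/2}\sum_\pm b_\pm(x,u)\exp\Big(\pm i(|x|-\ell)_+\sqrt{E-u/R}\Big),
\end{multline}
where $b_\pm(x,\cdot)$ are holomorphic and bounded by $C$ in the disc $|u|<2$.

\emph{Step 2. The test function.} Let $Q=[E-1/R,E+1/R]^n$. For $\nu\in L^2(Q)$ we define the continuous function
$$
\mathcal G\nu(x)=\int_Q\nu(\lambda)\prod_{i=1}^n\varphi(x_i,\lambda_i)\,d\lambda .
$$
By \eqref{factor} and Plancherel's theorem in each variable, $\mathcal G$ is bounded from $L^2(Q)$ into $L^2(\R^n)$. Put $\sigma(\lambda)=a+\lambda_1+\dots+\lambda_n$. Then $\LL_W\mathcal G\nu=\mathcal G(\sigma\nu)$. Hence $\mathcal G$ intertwines the resolvents of $\LL_W$ and of multiplication by $\sigma$, and consequently
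\begin{equation}\label{inter}
F(\LL_W)\mathcal G\nu=\mathcal G((F\circ\sigma)\nu)
\end{equation}
for every bounded Borel function $F$.

Write $\Psi=\zeta_0^{(n)}$ with $\zeta_0\in C_c^\infty(-1/2,1/2)$. Choose $\zeta_1\in C_c^\infty(-\frac1{2n},\frac1{2n})$ with integral one, and put
$$
\zeta(u)=\zeta_0(u_1+\dots+u_n)\prod_{i=2}^n\zeta_1(u_i),\qquad \psi=\partial_1\cdots\partial_n\zeta .
$$
The function $\psi$ is supported in $(-1,1)^n$ and has integral zero in each variable. Integration by parts shows that the image of $\psi(u)\,du$ under $u\mapsto u_1+\dots+u_n$ is $\Psi(t)\,dt$. We define
$$
g(x)=\int\psi(u)\prod_{i=1}^n\varphi(x_i,E-u_i/R)\,du .
$$
Since $\varphi(0,\lambda)=1$, \eqref{inter} gives
\begin{equation}\label{value}
(m(\LL_W)g)(0)=m*\Psi_R(\lambda_0).
\end{equation}

\emph{Step 3. Proof of \eqref{key}.} Because of the cancellation of $\psi$, each factor in the definition of $g$ may be replaced by the expression \eqref{factor}. For $|u|\le1$ the derivative of $u\mapsto R\sqrt{E-u/R}$ lies between two negative constants. Its higher derivatives are bounded, and so are those of $b_\pm(x,\cdot)$, by Cauchy's estimates. We integrate by parts in a variable $u_i$ for which $|x_i|$ is largest. Since $\ell\le CR$, this yields
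$$
|g(x)|\le CR^{-n/2}(1+|x|/R)^{-n-1}.
$$
Therefore $\|g\|_{L^{p',1}}\le CR^{-n/2+n/p'}=CR^{-s}$.

Take $F\in C_c^\infty(0,\infty)$ such that $F(\lambda)=e^\lambda$ on $I+[-n/R_0,n/R_0]$. By \eqref{inter},
$$
m(\LL_W)g=e^{-\LL_W}m(\LL_W)F(\LL_W)g .
$$
By Lemma \ref{CZ} and real interpolation, $F(\LL_W)$ is bounded on $L^{p',1}$. By \eqref{gauss}, $e^{-\LL_W}$ maps $L^{p',\infty}$ into $L^\infty$. Both bounds are uniform in $W$. As $N_{p'}(m(\LL_W))\le A$, we obtain $\|m(\LL_W)g\|_\infty\le CAR^{-s}$. This function is continuous, so \eqref{key} follows from \eqref{value}.

\emph{Step 4. Conclusion.} Choose $\eta\in C_c^\infty(-1/2,1/2)$ with integral one and vanishing moments of orders $1,\dots,n-1$, and let $\Psi=\eta_2-\eta$. Since $m$ is continuous,
$$
\chi m=\chi\,(m*\eta_{R_0})+\sum_{j\ge0}\chi\,(m*\Psi_{2^jR_0}).
$$
We apply \eqref{key} to $\Psi,\Psi',\dots,\Psi^{(n)}$ and see that the terms of the series satisfy \eqref{besov} with constant $CA$. Finally, interpolation between $p$ and $p'$ bounds the $L^2$ norm of $m(-\Delta+a)$ by $CA$. Hence $|m|\le CA$ on $(a,\infty)$, and this controls the first term.
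\end{proof}

\begin{lema}\label{limit}
Let $0\le V\in L^2_{\rm loc}$, and let $W$ be a bounded function which is a limit in $L^2_{\rm loc}$ of translates of $V$. If $m$ is bounded and continuous on $(0,\infty)$, then $N_p(m(\LL_W))\le N_p(m(\LL_V))$. The same inequality holds for the operator norms in $L^p$.
\end{lema}

\begin{proof}
Let $V_j\to W$ be the translates. We have $\LL_{V_j}f\to\LL_Wf$ in $L^2$ for $f\in C_c^\infty(\R^n)$, and this space is a core for $\LL_W$. Hence $\LL_{V_j}\to\LL_W$ in the strong resolvent sense, and the spectral measures of each $f\in L^2$ converge weakly (\cite[Theorems VIII.25 and VIII.20]{RS}). The limit measure has no atom at $0$. Thus $m(\LL_{V_j})\to m(\LL_W)$ in the weak operator topology. Both norms are translation invariant and lower semicontinuous for this topology.
\end{proof}

We can now prove (iii)$\Rightarrow$(i). Let $t=2^k$, $k\in\Z$, and $W\in\St[1,2]$. The potential $W_t(x)=tW(\sqrt t\,x)$ is a limit of translates of $V_0$. Moreover, $m(\LL_{W_t})$ is conjugate to $m(t\LL_W)$ by a dilation, and this conjugation preserves $N_p$. By Lemma \ref{limit},
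$$
N_p(m(t\LL_W))\le N_p(m(\LL_{V_0})).
$$
Take $\chi\in C_c^\infty(1,\infty)$ equal to $1$ on $[2,16]$. Proposition \ref{converse} gives
$$
\sup_{k\in\Z}\|\chi\,m(2^k\cdot)\|_{\Lambda^s}\le CN_p(m(\LL_{V_0})).
$$
The left hand side is comparable to $\|m\|_{\HH^s}$. Theorem \ref{main} is proved.

\section{Proof of Theorems \ref{Anderson} and \ref{BR}}

\subsection{Proof of Theorem \ref{Anderson}}
Fix a finite subset of $\Z^n$ and assign to each of its points a relatively open nonempty subinterval of $[a,b]$. By independence, almost surely some translate of $(\omega_i)$ takes its values in the assigned intervals. It suffices to consider countably many such assignments to conclude that, almost surely, every element of $\St[0,b-a]$ is a locally uniform limit of translates of $V=V_\omega-a$. We fix such an $\omega$.

Put $\mu=m(a+\cdot)$, so that $m(\LL_\omega)=\mu(\LL_V)$. If $\mu\in\HH^s$, this operator is of restricted weak type $(p,p)$ by Theorem \ref{main}.

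Conversely, suppose that $A=N_p(\mu(\LL_V))<\infty$. If $W\in\St[0,b-a]$ and $k\ge0$ is an integer, then $4^{-k}W(2^{-k}\cdot)$ also belongs to $\St[0,b-a]$. Lemma \ref{limit} and a dilation give $N_p(\mu(4^{-k}\LL_W))\le A$. By Proposition \ref{converse},
$$
\sup_{k\ge0}\|\chi\,\mu(4^{-k}\cdot)\|_{\Lambda^s}<\infty,\qquad\chi\in C_c^\infty(0,\infty).
$$
Since $\mu$ vanishes near infinity, $\mu\in\HH^s$.

Finally, $(1-(a+\lambda)/E)_+^\delta$ belongs to $\HH^s$ exactly when $\delta\ge s$. This gives the unboundedness for $\delta<s_p$. If $\delta>s_p$, we choose $1<q<p$ with $s_q\le\delta$ and interpolate between $q$ and $2$.

\subsection{Proof of Theorem \ref{BR}}
The cases $\delta\ne s$ follow from Theorem \ref{main} as in the last paragraph. Let then $m(\lambda)=(1-\lambda/E)_+^s$, and fix $k\in\Z$ with $2^{k+1}<E$. According to Lemma \ref{limit}, it is enough to find potentials $2^k\le W\le2^{k+1}$ for which $\|m(\LL_W)\|_{L^p\to L^p}$ is arbitrarily large. We use radial potentials that have an eigenfunction at energy $E$ with mass about $1/K$ at each of $K$ distant scales.

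\emph{Step 1. Reduction to the half-line.} Put $d=2^{k-2}$, $a=2^k+d$ and $c_n=(n-1)(n-3)/4$. Choose $r_0\ge1$ with $|c_n|\le dr_0^2$. To a function $v:[r_0,\infty)\to[0,d]$ we associate the potential
$$
W(x)=a\quad(|x|<r_0),\qquad W(x)=a+v(|x|)-c_n|x|^{-2}\quad(|x|\ge r_0).
$$
It takes values in $[2^k,2^{k+1}]$. Let $U(x,\lambda)$ be a nontrivial radial solution of $(-\Delta+W)U=\lambda U$, regular at the origin. (For $n=1$, radial means even.) For $r=|x|\ge r_0$ the function $\varphi=r^{(n-1)/2}U$ solves
$$
-\varphi''+v\varphi=(\lambda-a)\varphi .
$$
In $B(0,r_0)$ the equation does not involve $v$. We fix a real radial $f\in C_c^\infty(B(0,r_0))$ with $\int fU(\cdot,E)\ne0$, and normalize $U$ by
$$
\int f(x)U(x,\lambda)\,dx=1,\qquad|\lambda-E|\le c_1 ,
$$
where $c_1>0$ is small. Then $U$ is holomorphic in $\lambda$. Its restriction to $B(0,r_0)$ and the Cauchy data $\Phi(r_0,\lambda)$ are independent of $v$. Let $v^0$ be given by Lemma \ref{steer}, translated to $[r_0,\infty)$, for the energy $E-a$ and the vector $\Phi(r_0,E)$.

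\emph{Step 2. The potential.} Let $A\ge r_0$, let $K$ be a positive integer, and put $\varepsilon=(AK)^{-1/2}$. From now on the constants $C$ and $c$ do not depend on $A$, $K$ or $j$. We define $v^1,\dots,v^K$ inductively. We denote by $H^j$ the Schr\"odinger operator associated with $v^j$, and by $U^j$ and $\Phi^j$ the solution and its Cauchy data at $\lambda=E$. They will decay exponentially at infinity.

Suppose that $v^{j-1}$ has been defined. The radial part of the kernel of $H^{j-1}-E$ is spanned by $U^{j-1}$. Put $\beta=\|U^{j-1}\|_2^{-2}$, so that $\beta\le\|f\|_2^2$. The function $f-\beta U^{j-1}$ is orthogonal to that kernel. Since $C_c^\infty$ is a core, there is $w\in C_c^\infty(\R^n)$ such that
\begin{equation}\label{w}
\|f-\beta U^{j-1}-(H^{j-1}-E)w\|_2\le\varepsilon .
\end{equation}
For large $R$ let $\ell$ be the first point where $|\Phi^{j-1}(\ell)|=\varepsilon R^{-1/2}$. As $R\to\infty$, we have $\ell\to\infty$ and $\ell=O(\log R)$. We choose $R=R_j$ so large that $R_j\ge2R_{j-1}$ (if $j>1$), that $\ell$ lies to the right of all the intervals inserted in the previous steps, and that
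\begin{equation}\label{choice}
\begin{gathered}
\ell\le R^{1/2}\le c_1R/4,\qquad\supp w\subset B(0,\ell),\\
\|w\|_2\le\varepsilon R,\qquad\|U^{j-1}\|_{L^2(|x|>\ell)}\le\varepsilon .
\end{gathered}
\end{equation}
To obtain $v^j$ we insert at $\ell$ an interval on which the potential vanishes, and shift the remaining part of $v^{j-1}$ to the right. The length of this interval is chosen in $[5AR,6AR]$ and is an integer multiple of $2\pi/\sqrt{E-a}$, which is possible for large $R$.

At $\lambda=E$ the transfer matrix across an inserted interval is the identity, and the transfer matrices inside it are bounded. Hence \eqref{transfer} holds for all the $v^j$ with the same constant. On the $j$-th inserted interval $|\Phi^j|$ is comparable to $\varepsilon R_j^{-1/2}$, so that
$$
\int_{r_0}^\infty|\Phi^j|^2\le C(1+KA\varepsilon^2)\le C .
$$
Thus Lemma \ref{pert} applies with a uniform constant $C_0$.

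Let $H=H^K$. In the next two steps we fix $j$, and $R,\ell,\beta,w$ are those of the $j$-th stage. Note that $v^K=v^{j-1}$ on $[r_0,\ell)$ and $v^K=0$ on $[\ell,5AR]$. We fix a smooth function $\eta$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$.

\emph{Step 3. The test functions.} Since $u_+^{s+1}$ is not a polynomial on $(-1,1)$, there is a real $\psi\in C_c^\infty(-1,1)$, with vanishing moments of orders $0,\dots,n+1$, such that $E^{-s}\int u_+^{s+1}\psi(u)\,du=1$. Let $\widetilde H$, $\widetilde U$ and $\widetilde\Phi$ correspond to $v^K\mathbf 1_{[r_0,\ell)}$, and define
$$
\gamma_i(x)=-R\int(-u/R)^i\,\psi(u)\,\widetilde U(x,E-u/R)\,du,\qquad i=0,1,2 .
$$
Then $(\widetilde H-E)\gamma_i=\gamma_{i+1}$ for $i=0,1$. Put $\Gamma_i(r)=r^{(n-1)/2}\gamma_i(x)$, $r=|x|$. We claim that, for $r\ge r_0$,
\begin{equation}\label{Gamma}
|\Gamma_i(r)|+|\Gamma_i'(r)|\le C\varepsilon^{-1}R^{1/2-i}(r/R)^{(n-1)/2}(1+r/R)^{-n-1}.
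\end{equation}

Suppose first that $r\le c_1R/2$. We have $|\widetilde\Phi(r,E)|\ge c\varepsilon R^{-1/2}$. Considering separately $r\le\ell\le R^{1/2}$ and $r>\ell$, we also see that $|\widetilde\Phi(r,E)|\le CR^{1/2}/r$. By Lemma \ref{pert},
$$
|\widetilde\Phi(r,\lambda)|\le\frac{CR^{1/2}}{\varepsilon r},\qquad|\lambda-E|\le c_1/r .
$$
The moments of $u^i\psi(u)$ of orders less than $n$ vanish. We may therefore subtract from $\widetilde\Phi(r,\cdot)$ its Taylor polynomial of degree $n-1$ at $E$, and Cauchy's estimates give an additional factor $C(r/R)^n$. The resulting bound is $C\varepsilon^{-1}R^{1/2-i}(r/R)^{n-1}$, which implies \eqref{Gamma} in this range.

For $r>c_1R/2$ we use that, again by Lemma \ref{pert}, $|\widetilde\Phi(\ell,\lambda)|\le C\varepsilon^{-1}R^{-1/2}$ when $|\lambda-E|\le2/R$. Beyond $\ell$ the solution is a combination of $e^{\pm i(r-\ell)\sqrt{\lambda-a}}$, and \eqref{Gamma} follows on integrating by parts as in Proposition \ref{converse}.

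For $|x|\le r_0$ the same Taylor expansion gives $|\gamma_i(x)|\le CR^{1-i-n}$.

We now put
$$
h=\eta\Big(\frac{|x|}{AR}\Big)\gamma_0,\qquad g_j=(H-E)h .
$$
The potentials of $H$ and $\widetilde H$ coincide near the support of $h$. For $|x|<2AR$ we have $(H-E)^ih=\gamma_i$. Where the cutoff varies, $H-E$ corresponds to the operator $P=-d^2/dr^2-(E-a)$. Writing $\phi(r)=\eta(r/(AR))$, we have there
$$
P(\phi\Gamma_0)=\phi\Gamma_1-2\phi'\Gamma_0'-\phi''\Gamma_0 .
$$
Similarly, $P^2(\phi\Gamma_0)$ equals $\phi\Gamma_2-4\phi'\Gamma_1'$ plus a combination of products of a derivative of $\phi$ of order at least two with $\Gamma_0$, $\Gamma_0'$ or $\Gamma_1$. Hence \eqref{Gamma} gives
\begin{equation}\label{h}
|(H-E)^ih(x)|\le C\varepsilon^{-1}R^{1-i-n/2}(1+|x|/R)^{-n-1},\qquad i=0,1,2 .
\end{equation}
In particular, $\|(H-E)^ih\|_2\le C\varepsilon^{-1}R^{1-i}$.

\emph{Step 4. The contribution of one scale.} We prove that
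\begin{equation}\label{scale}
\Big|R_j^s\int g_j\,m(H)f\,dx-1\Big|\le CA^{-s}.
\end{equation}
The even function $G(\lambda)=m(\lambda^2)$ belongs to $\Lambda^s$. We write $m=m_0+m_1$, where $m_0(\lambda^2)=G*\theta_{AR}(\lambda)$. Then $\|m_1\|_\infty\le C(AR)^{-s}$.

By finite propagation speed, $m_0(H)f=m_0(\widetilde H)f$, and this function is supported in $|x|\le2AR$, where $g_j=\gamma_1$. The argument leading to \eqref{inter} applies equally to superpositions of the functions $\widetilde U(\cdot,\lambda)$. Together with their normalization, it gives
$$
\int g_j\,m_0(H)f\,dx=\int f\,m_0(\widetilde H)\gamma_1\,dx=\int u\psi(u)\,m_0(E-u/R)\,du .
$$
If $m_0$ is replaced by $m$, the last integral equals $R^{-s}$. The error in doing so is at most $C(AR)^{-s}$.

To treat $m_1$, let $q=\eta(|x|/R)U^K$. Since $|\Phi^K|\le C\varepsilon R^{-1/2}$ on $[\ell,3R]$, we have $\|(H-E)q\|_2\le C\varepsilon/R$ and, by \eqref{choice}, $\|q-U^{j-1}\|_2\le C\varepsilon$. Also $Hw=H^{j-1}w$. Thus \eqref{w} becomes
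$$
f=\beta q+(H-E)w+e,\qquad\|e\|_2\le C\varepsilon .
$$
It follows that
\begin{align*}
\Big|\int g_j\,m_1(H)f\,dx\Big|\le\|m_1\|_\infty\Big(&\beta\|(H-E)q\|_2\|h\|_2+\|w\|_2\|(H-E)^2h\|_2\\
&+\|e\|_2\|(H-E)h\|_2\Big).
\end{align*}
By \eqref{choice} and \eqref{h}, each of the three terms in parentheses is at most $C$. This proves \eqref{scale}.

\emph{Step 5. Summation of the scales.} We fix $A$ so large that the right hand side of \eqref{scale} is at most $1/2$, and put $g=\varepsilon\sum_{j=1}^KR_j^sg_j$. Since $s-n/2=-n/p'$, \eqref{h} gives
$$
|g(x)|\le C\sum_{j=1}^KR_j^{-n/p'}(1+|x|/R_j)^{-n-1}.
$$
The sequence $R_j$ is lacunary, so this sum is at most a constant times its largest term. Hence $\|g\|_{p'}\le CK^{1/p'}$. By \eqref{scale},
$$
\frac{K^{1/2}}{2A^{1/2}}=\frac{K\varepsilon}2\le\Big|\int g\,m(H)f\,dx\Big|\le CK^{1/p'}\|m(H)\|_{L^p\to L^p}.
$$
As $p'>2$ and $K$ is arbitrary, the norms $\|m(H)\|_{L^p\to L^p}$ are unbounded. Theorem \ref{BR} is proved.

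\section{Appendix}

It remains to show that universal potentials exist.

\begin{propo}\label{existence}
There is a positive universal potential in $C^\infty(\R^n)\cap B_\infty$. Moreover, in the space of nonnegative continuous functions on $\R^n$, with the topology of locally uniform convergence, the universal potentials contain a dense $G_\delta$ set.
\end{propo}

\begin{proof}
By separability there are integer powers of two $a_j$ and smooth functions $W_j$, with $a_j\le W_j\le2a_j$, such that each $W$ in the definition of universality is the limit in $L^2_{\rm loc}$ of a subsequence of $(W_j)_{j\geq1}$.

For each $j$, consider the nonnegative continuous functions having a translate that differs from $W_j$ by less than $1/j$ on $\overline{B(0,j)}$. They form an open dense set. The second assertion follows from Baire's theorem.

For the first one, let $x_j=(t_j,0,\dots,0)$, with $t_{j+1}\ge4t_j>0$, and put
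$$
D_j=B(x_j,2j),\qquad h_j(x)=a_j(1+|x-x_j|/j).
$$
We choose $t_j$ inductively so large that the balls $D_j$ are disjoint, that $h_i\ge a_j$ on $D_j$ whenever $i\ne j$, and that $h_j\ge j$ on $B(0,j)$. Then $h=\inf_jh_j$ is locally a finite minimum. It is therefore continuous and positive, and $a_j\le h\le3a_j$ on $D_j$.

Since $(t_j)$ is lacunary, every ball $B$ of radius $r$ contains a ball $B'$ of radius $cr$ whose distance to the set $\{x_j\}$ is at least $cr$. For $x\in B$ and $y\in B'$ we have $|x-x_j|\le C|y-x_j|$ for all $j$, and so $h(x)\le Ch(y)$. Averaging in $y$ shows that $h\in B_\infty$.

By means of a partition of unity we take a smooth function $V_0$ that is comparable to $h$ and equals $W_j(\cdot-x_j)$ on $B(x_j,j)$ for every $j$. Then $V_0$ belongs to $B_\infty$ and is universal.
\end{proof}

\end{document}
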